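# One simplex per word: a short proof that finite complete rewriting systems give type bi-F∞

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gray and Steinberg proved that a monoid with a finite complete rewriting system is of type left-, right- and bi-$\mathrm F_\infty$, by developing equivariant discrete Morse theory. We give a short, self-contained proof that uses no Morse matching. The bar construction is glued together from one simplex for each word. That simplex is attached along a complex which is contractible or a homotopy sphere, and a long word can only give a sphere of high dimension. The same gluing lemma also yields Gray and Steinberg's general theorems on equivariant and guarded collapsing schemes.

## 1. Introduction

Let $N$ be a monoid. A *free $N$-CW complex* is built skeleton by skeleton by attaching *free cells* $N\times D^d$ along equivariant maps. It has *finite type* if there are finitely many free cells in each dimension.

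A monoid $M$ is of type *left-$\mathrm F_\infty$* if there is a contractible free $M$-CW complex of finite type, and of type *right-$\mathrm F_\infty$* if $M^{op}$ is of type left-$\mathrm F_\infty$. It is of type *bi-$\mathrm F_\infty$* if there is a free $M\times M^{op}$-CW complex of finite type with contractible components and with $\pi_0\cong M$ equivariantly. (The definitions in [GS] also allow projective cells, which we shall not need.)

A rewriting system is *complete* if it is terminating and confluent. Every element of the monoid it presents is then represented by a unique irreducible word.

**Theorem A** ([GS, Corollary 11.2]). *A monoid presented by a finite complete rewriting system is of type left-$\mathrm F_\infty$, right-$\mathrm F_\infty$ and bi-$\mathrm F_\infty$.*

Taking cellular chains shows that the monoid is of type left-, right- and bi-$\mathrm{FP}_\infty$.

### Previous proofs

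The one-sided homological statement is due to Anick [An]; see also Squier [Sq], Groves [Gr] and Kobayashi [K1]. The two-sided one is due to Kobayashi [K2]. Brown [Br] constructed a *collapsing scheme*, or Morse matching, on the nerve $BM$. He deduced that $|BM|$ is homotopy equivalent to a complex of finite type.

Gray and Steinberg prove Theorem A in three stages.

1. They import Brown's matching. Its construction sorts the cells into three classes, pairs two of the classes, and proves that the pairing is well founded.
2. They lift the matching to the one- and two-sided bar constructions, checking six axioms by means of auxiliary digraphs and a path-lifting lemma [GS, §10].
3. They prove an equivariant collapsing theorem [GS, §9], which uses an equivariant homotopy extension and lifting property and Whitehead theorem [GS, §2].

Alternatively, one can combine Kobayashi's resolution [K2] with the Hurewicz-type results of [GS, §7]. Henry's recent extension of Brown's theorem to quasicategories [He] again uses Brown's matching.

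### What is new

The theorems are Gray and Steinberg's; the contribution here is the proof. The three stages are replaced by two elementary lemmas (§§2–3) and a decomposition of the bar construction indexed by words (§4). The proof needs no matching, no Anick chains or critical branchings, no preliminary reduction of the rewriting system, and no equivariant Whitehead theorem. It treats the left, right and two-sided cases at once.

No generality is lost. In §5 the first lemma gives the general collapsing theorems [GS, Theorems 9.6, 9.7, 10.2 and Corollary 10.3], with two of the six axioms removed. In §6 we check that our complex has exactly one free cell for each of Brown's essential cells. Neither section is needed for Theorem A.

Several ingredients have precedents. The well-founded relation on words in §4 occurs in Brown's termination argument. Lemma 1 is a variant of the usual gluing argument for homotopy equivalences. Lemma 2 is known in substance from Babson and Hersh's work on lexicographic orders [BH], and a homological version for monomial algebras appears in [IV]. Hersh and Welker [HW] used the principle that short intervals force high dimension in the setting of affine semigroups. To my knowledge, these ideas have not previously been combined to prove Theorem A.

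### Conventions and standard facts

Put $[n]=\{0,\dots,n\}$. For a finite set $V$, let $\Delta^V$ be the simplex whose *faces* are the nonempty subsets of $V$, and put $\Delta^n=\Delta^{[n]}$. We set $\Delta^\varnothing=\varnothing=S^{-1}$; the suspension of this space is $S^0$. Contractible spaces are nonempty.

The *cells* of a simplicial set $K$ are its nondegenerate simplices. They index the cells of the CW complex $|K|$, and every simplex is an iterated degeneracy of a unique cell [Mi]. For an $n$-simplex $x$ of $K$ and a face $S$ of $\Delta^n$, we write $x|S$ for the corresponding face of $x$.

We use only the following further facts, none of them equivariant. For the first three see [Ha, Chapter 0 and §4.1].

* **(T1)** If $(X,L)$ is a CW pair and $D$ is a contractible CW complex, every cellular map $L\to D$ extends to a cellular map $X\to D$.
* **(T2)** A contractible subcomplex of a contractible CW complex is a strong deformation retract of it.
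* **(T3)** A union of two contractible subcomplexes is homotopy equivalent to the suspension of their intersection.
* **(T4)** The nerve of a category with an initial or terminal object is contractible.

## 2. Refilling simplices

A *free $N$-simplicial set* is a simplicial set $K$ on which $N$ acts by simplicial maps taking cells to cells, such that the cells form a free $N$-set. Fix a basis $\mathcal B$ of this $N$-set. Every simplex $z$ is an iterated degeneracy of $mb$ for unique $m\in N$ and $b\in\mathcal B$. We call $b$ the *root* of $z$.

A *block* $\alpha$ consists of an $n$-simplex $x_\alpha$ of $K$, possibly degenerate, and a subcomplex $L_\alpha$ of $\Delta_\alpha=\Delta^n$. The faces in $L_\alpha$ are *old*, and the other faces of $\Delta_\alpha$ are *new*. A *block decomposition* of $K$ is a family of blocks with the following two properties.

* **(B1)** The map $(\alpha,S)\mapsto x_\alpha|S$, where $S$ runs over the new faces of $\alpha$, is a bijection onto $\mathcal B$. Thus each basis cell *belongs* to exactly one block.
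* **(B2)** Write $\alpha\rhd\beta$ if the root of $x_\alpha|S$ belongs to $\beta$ for some old face $S$ of $\alpha$. There is no infinite chain $\alpha_0\rhd\alpha_1\rhd\cdots$.

**Lemma 1.** *Given a block decomposition of $K$, choose for each $\alpha$ a contractible CW complex $D_\alpha$ containing $L_\alpha$ as a subcomplex. Then $|K|$ is $N$-homotopy equivalent to a free $N$-CW complex with one free $d$-cell for each $d$-cell of each $D_\alpha\setminus L_\alpha$.*

*Proof.* For each $\alpha$ there are only finitely many $\beta$ with $\alpha\rhd\beta$. By (B2), the recursion
$$h(\alpha)=\max\bigl(\{0\}\cup\{h(\beta)+1:\alpha\rhd\beta\}\bigr)$$
therefore defines natural numbers $h(\alpha)$.

Let $X=|K|$, and let $X_k$ be the union of all translates of the open cells belonging to blocks with $h(\alpha)<k$. The simplex $x_\alpha$ and its translates give an equivariant cellular map $\varphi_\alpha\colon N\times\Delta_\alpha\to X$. It sends $N\times L_\alpha$ into $X_{h(\alpha)}$. Hence $\varnothing=X_0\subseteq X_1\subseteq\cdots$ are invariant subcomplexes with union $X$. By (B1), $X_{k+1}$ is obtained from $X_k$ by attaching $N\times\Delta_\alpha$ along $N\times L_\alpha$, for every $\alpha$ with $h(\alpha)=k$.

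We repeat this construction with $D_\alpha$ in place of $\Delta_\alpha$. By (T1), choose cellular maps $g_\alpha\colon\Delta_\alpha\to D_\alpha$ that are the identity on $L_\alpha$. Start with $Y_0=\varnothing$. Given an equivariant cellular map $f_k\colon X_k\to Y_k$, form $Y_{k+1}$ by attaching $N\times D_\alpha$ along
$$f_k\varphi_\alpha\colon N\times L_\alpha\to Y_k\qquad(h(\alpha)=k),$$
and extend $f_k$ to $f_{k+1}$ by the maps $\mathrm{id}_N\times g_\alpha$. All attaching maps are cellular. So $Y=\bigcup Y_k$ is a free $N$-CW complex with the stated cells, and we have an equivariant cellular map $f\colon X\to Y$.

Let $Z=(X\times[0,1])\cup_fY$ be the mapping cylinder, glued at $1$. It deformation retracts equivariantly onto $Y$. It remains to retract it onto $X\times0$. Put
$$Z_k=(X\times0)\cup(X_k\times[0,1])\cup Y_k .$$
Then $Z_{k+1}$ is obtained from $Z_k$ by attaching $N\times\mathrm{Cyl}(g_\alpha)$ along $N\times F_\alpha$, for $h(\alpha)=k$, where
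$$F_\alpha=(\Delta_\alpha\times0)\cup(L_\alpha\times[0,1]).$$
Both $\mathrm{Cyl}(g_\alpha)\simeq D_\alpha$ and $F_\alpha\simeq\Delta_\alpha$ are contractible. By (T2), the first strongly deformation retracts onto the second. Using this same retraction on every copy $\{m\}\times\mathrm{Cyl}(g_\alpha)$ gives an equivariant strong deformation retraction of $Z_{k+1}$ onto $Z_k$.

Run the $k$-th retraction during the time interval $[2^{-k-1},2^{-k}]$. The resulting homotopy is continuous, because each closed cell lies in some $Z_k$. It is an equivariant deformation retraction of $Z$ onto $Z_0=X\times0$. ∎

## 3. Faces that miss an interval

Let $V$ be a nonempty finite interval of integers, and let $\mathcal I$ be a nonempty family of subintervals of $V$. Empty subintervals are allowed. The faces of $\Delta^V$ that miss some member of $\mathcal I$ form the complex
$$L(V,\mathcal I)=\bigcup_{I\in\mathcal I}\Delta^{V\setminus I}.$$

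**Lemma 2.** *Either $L=L(V,\mathcal I)$ is contractible, or there is $d\ge0$ such that $L\simeq S^{d-1}$ and $V$ is a union of at most $d+1$ members of $\mathcal I$.*

*Proof.* We induct on $|V|$. Let $v=\min V$, and let $\mathcal J$ consist of the members of $\mathcal I$ not containing $v$. The complex $C=\bigcup_{J\in\mathcal J}\Delta^{V\setminus J}$ is empty if $\mathcal J=\varnothing$, and is otherwise a cone with apex $v$. If $\mathcal J=\mathcal I$, we are done.

Otherwise, the members containing $v$ are nested. Let $I$ be the smallest, and put $V'=V\setminus I$. Then $L=\Delta^{V'}\cup C$, and each of the two pieces is empty or contractible.

* If both are empty, then $L=S^{-1}$ and $V=I$.
* If exactly one is empty, then $L$ is contractible.
* If neither is empty, then by (T3) $L$ is homotopy equivalent to the suspension of
$$\Delta^{V'}\cap C=L\bigl(V',\{J\cap V':J\in\mathcal J\}\bigr).$$
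Apply the inductive hypothesis. Suspension preserves contractibility and raises the dimension of a sphere by one. Adding $I$ to a cover of $V'$ gives a cover of $V$. ∎

## 4. Proof of Theorem A

### The bar constructions

Let each of $P$ and $Q$ be either $M$ or the trivial monoid, and put $N=P\times Q^{op}$. The simplicial set $K=B(P,M,Q)$ has $n$-simplices
$$p\,[m_1|\cdots|m_n]\,q\qquad(p\in P,\ m_i\in M,\ q\in Q).$$
The face map $d_0$ multiplies $m_1$ into $p$, and $d_n$ multiplies $m_n$ into $q$; here $M$ acts trivially on the trivial monoid. The other $d_i$ replace $m_i|m_{i+1}$ by $m_im_{i+1}$. Degeneracies insert an entry $1$.

The monoid $N$ acts by multiplying $p$ on the left and $q$ on the right. This makes $K$ a free $N$-simplicial set. Its basis $\mathcal B$ consists of the simplices $[m_1|\cdots|m_n]$ with $p=q=1$ and all $m_i\ne1$. The root of a simplex is found by dropping $p$, $q$ and all entries equal to $1$.

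Moreover, $K$ is the nerve of the category with object set $P\times Q$ and arrows $p[m]q\colon(p,mq)\to(pm,q)$.

* If $(P,Q)=(M,1)$, the object $(1,1)$ is initial. If $(P,Q)=(1,M)$, it is terminal. In both cases $|K|$ is contractible by (T4).
* If $(P,Q)=(M,M)$, arrows preserve the product $pq$, and $(1,m)$ is initial among the objects with $pq=m$. So $|K|$ has contractible components, and $\pi_0|K|\cong M$ equivariantly.

It therefore suffices to show that $|K|$ is $N$-homotopy equivalent to a free $N$-CW complex of finite type.

### One block per word

Fix a finite complete rewriting system for $M$, and let $\ell\ge1$ bound the lengths of its left-hand sides. By termination the empty word is irreducible. Hence the nonidentity elements of $M$ correspond bijectively to the nonempty irreducible words.

For a word $w=a_1\cdots a_n$, with $n\geq 0$, put
$$x_w=[a_1|\cdots|a_n],\qquad w(i,j)=a_{i+1}\cdots a_j .$$
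Inside a simplex, words stand for the elements they represent. A face $S=\{s_0<\dots<s_k\}$ of $\Delta^n$ is a set of places at which to cut $w$:
$$x_w|S=w(0,s_0)\,\bigl[\,w(s_0,s_1)\,\big|\cdots\big|\,w(s_{k-1},s_k)\,\bigr]\,w(s_k,n).$$

Call $S$ *new* if $s_0=0$, $s_k=n$, and every piece $w(s_{t-1},s_t)$ is irreducible. Equivalently, $S$ contains both ends of $w$ and cuts through every occurrence of a left-hand side. In other words, $S$ is new exactly when it meets every interval in the family
$$\mathcal I_w:\qquad\{0\},\quad\{n\},\quad\{i+1,\dots,j-1\}\ \text{ whenever $w(i,j)$ is a left-hand side}.$$
So the old faces form the complex $L_w=L([n],\mathcal I_w)$. We check that the pairs $(x_w,L_w)$ form a block decomposition.

**(B1).** A word together with a new face is the same thing as a finite sequence of nonempty irreducible words. These sequences correspond bijectively to $\mathcal B$.

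**(B2).** Let $S$ be an old face. The root of $x_w|S$ belongs to the word $w'$ obtained by deleting $w(0,s_0)$ and $w(s_k,n)$ and rewriting each piece to its irreducible form. Since $S$ is old, at least one end letter is deleted or at least one rule is applied.

Deletions shorten a word, so an infinite chain $w\rhd w'\rhd\cdots$ would apply infinitely many rules. Leaving the deleted letters in place would then give an infinite rewriting sequence starting at $w$. This contradicts termination.

### Counting cells

Apply Lemma 2 to $L_w$. If $L_w$ is contractible, put $D_w=L_w$. If $L_w\simeq S^{d-1}$, form $D_w$ by attaching one $d$-cell along a cellular homotopy equivalence $S^{d-1}\to L_w$; for $d=0$ this means that $D_w$ is a point. In both cases $D_w$ is contractible.

In the second case, $[n]$ is covered by at most $d+1$ members of $\mathcal I_w$, each of which has at most $\ell$ elements. Hence
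$$|w|<(d+1)\,\ell .$$

By Lemma 1, $|K|$ is $N$-homotopy equivalent to a free $N$-CW complex whose free $d$-cells are indexed by distinct words of length less than $(d+1)\ell$. There are finitely many such words. This proves Theorem A. ∎

**Example.** Consider the bicyclic monoid $\langle a,b\mid ab\to1\rangle$. The family $\mathcal I_w$ covers $[n]$ only when $w$ is empty, $a$, $b$ or $ab$. The corresponding complexes $L_w$ are $\varnothing$, $S^0$, $S^0$ and $\partial\Delta^2$. We get one free vertex, two free edges and one free $2$-cell.

## 5. General collapsing schemes

A *collapsing scheme* on a simplicial set consists of:

* a partition of the cells into *essential*, *redundant* and *collapsible* cells;
* a bijection $c$ from the redundant to the collapsible cells that raises dimension by one;
* for each redundant $\tau$, an index $i(\tau)$ with $d_{i(\tau)}c(\tau)=\tau$.

For redundant cells, write $\tau'\prec\tau$ if $\tau'=d_jc(\tau)$ for some $j\ne i(\tau)$. One requires that there be no infinite descending chain. Each $\tau$ has finitely many predecessors, so there is a longest descending chain from $\tau$. Its length is the *height* $\mathrm{ht}(\tau)$.

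A scheme on a free $N$-simplicial set is *equivariant* if the three classes are invariant and $c(m\tau)=mc(\tau)$. These hypotheses amount to axioms (A1)–(A4) of [GS]. That paper also assumes that $c$ respects the basis (A5) and that height is invariant (A6).

**Theorem B** ([GS, Theorems 9.6 and 9.7]). *If a free $N$-simplicial set $K$ has an equivariant collapsing scheme, then $|K|$ is $N$-homotopy equivalent to a free $N$-CW complex whose $N$-set of $d$-cells is the $N$-set of essential $d$-cells, for every $d$.*

*Proof.* Any basis restricts to a basis of each class. Since $c$ is an equivariant bijection, we may replace the collapsible basis cells by the images under $c$ of the redundant basis cells. This gives (A5).

The index $i(\tau)$ is the only $j$ with $d_jc(\tau)=\tau$, since otherwise $\tau\prec\tau$. Hence $i(m\tau)=i(\tau)$. The predecessors of $m\tau$ are therefore exactly the cells $m\tau'$ with $\tau'\prec\tau$. By induction, $\mathrm{ht}(m\tau)=\mathrm{ht}(\tau)$, which is (A6).

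Following Brown's filtration, take these blocks.

* For an essential basis $n$-cell $\sigma$, take $(\sigma,\partial\Delta^n)$, with $D=\Delta^n$. Give it rank $(n,0)$.
* For a redundant basis $n$-cell $\tau$, take $(c(\tau),\Lambda)$, where the horn $\Lambda$ is the union of all facets of $\Delta^{n+1}$ except the $i(\tau)$-th. The horn is a cone, so we may take $D=\Lambda$. Give this block rank $(n,1+\mathrm{ht}(\tau))$.

The new faces give $\sigma$ in the first case, and $\tau$ and $c(\tau)$ in the second. So (B1) holds.

For (B2), we show that $\rhd$ lowers rank in the lexicographic order. Consider an old face of a block of rank $(n,r)$. If its root has dimension less than $n$, or is a collapsible $n$-cell, then the first coordinate of the rank drops. Otherwise the face is an essential or redundant $n$-cell $d_jc(\tau)$ with $j\ne i(\tau)$. Its root is then essential, or redundant of height less than $\mathrm{ht}(\tau)$, so the second coordinate drops. Now apply Lemma 1. ∎

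The two-sided statement is the case $N=M\times M^{op}$.

A collapsing scheme on $BM=B(1,M,1)$ is *left guarded* if $i(\tau)\ne0$ for all $\tau$. It is *right guarded* if $i(\tau)\ne\dim\tau+1$ for all $\tau$, and *guarded* if both conditions hold.

**Theorem C** ([GS, Theorem 10.2 and Corollary 10.3]). *A left guarded, right guarded or guarded scheme on $BM$ lifts to an equivariant scheme on $B(M,M,1)$, $B(1,M,M)$ or $B(M,M,M)$, respectively. The essential cells of the lift are freely generated by those of $BM$. If $BM$ has finitely many essential cells in each dimension, then $M$ is of type left-, right- or bi-$\mathrm F_\infty$, respectively.*

*Proof.* Give $p\sigma q$ the class of $\sigma$, and put $c(p\tau q)=p\,c(\tau)\,q$ and $i(p\tau q)=i(\tau)$. Then $c$ is an equivariant bijection. Guardedness ensures that $d_{i(\tau)}$ does not alter $p$ or $q$, so $d_{i(\tau)}c(p\tau q)=p\tau q$.

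The projection $p\sigma q\mapsto\sigma$ is simplicial and respects the classes, $c$ and $i$. It therefore preserves $\prec$, so the lift has no infinite descending chain. The last assertion follows from Theorem B and the description of the bar constructions in §4. ∎

## 6. Comparison with Brown's cells

Brown's essential $d$-cells are the sequences $(u_1,\dots,u_d)$ of nonempty irreducible words such that $u_1$ is a letter and each $u_tu_{t+1}$ is reducible with no reducible proper prefix. Such a sequence is determined by the word $u_1\cdots u_d$.

**Proposition.** *In §4, $L_w\simeq S^{d-1}$ if and only if $w=u_1\cdots u_d$ for such a sequence.*

*Proof.* The empty word gives $d=0$, so let $n=|w|\ge1$. For $0\le r<s\le n$, let $L_{r,s}$ be the complex of §3 on $V=\{s,\dots,n\}$ for the following family: $\{n\}$, together with the sets $\{i+1,\dots,j-1\}\cap V$ for left-hand sides $w(i,j)$ with $i\ge r$.

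The proof of Lemma 2 gives $L_w\simeq\Sigma L_{0,1}$. If $w(r,s)$ is reducible, one interval is empty, so $L_{r,s}$ is a simplex. If $w(r,s)$ is irreducible, that proof gives three cases.

* If $s=n$, then $L_{r,s}=\varnothing$.
* If $s<n$ and no left-hand side $w(i,j)$ has $r\le i<s<j$, then $L_{r,s}$ is a cone.
* Otherwise $L_{r,s}\simeq\Sigma L_{s,j}$ for the least such $j$.

In the last case, $L_{s,j}$ is contractible unless $w(s,j)$ is irreducible, and then $w(r,j)$ is the shortest reducible prefix of $w(r,n)$. Conversely, if $w(r,j)$ is that shortest prefix and $w(s,j)$ is irreducible, then $j$ is the least index of the last case.

Thus the recursion reaches $\varnothing$ after $d$ suspensions exactly when its successive pieces $w(r,s)$ form one of Brown's sequences of length $d$ with product $w$. Otherwise it reaches a contractible complex. ∎
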